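\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand\opt{\mathrm{opt}}

\begin{document}
\title{Tight Bounds for Online Scheduling of Task Graphs\\ on Heterogeneous Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We study the online scheduling of task graphs on a platform with several types of processors, with the goal of minimizing the makespan. For $m$ CPUs and $k\le m$ GPUs, the best deterministic competitive ratio was known to lie between $\sqrt{m/k}$ and $2\sqrt{m/k}+1$. We close this gap up to an additive constant, for any number of processor types. To every platform we associate a number $\rho$, the value of an explicit optimization problem. We design a $(\rho+1)$-competitive algorithm and prove that no deterministic algorithm has a ratio below $\rho$. With one GPU, the optimal ratio is exactly $2\sqrt m$. With $k$ GPUs, it is $2\sqrt m/z_k+O((m/k)^{1/6})$, where $z_0=0$ and $z_n=z_{n-1}+1/z_n$. The coefficient of $\sqrt{m/k}$ is therefore $2$ for one GPU, is below $2$ for two or more, and tends to $\sqrt2$.

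\medskip
\noindent\textbf{Keywords}: Task graph, heterogeneous platform, online scheduling, competitive ratio.

\section{Introduction}

This paper is about scheduling a task graph on a \emph{heterogeneous platform}. The processors come in several types, and the execution time of a task depends arbitrarily on the type that runs it. The usual example is a node with many CPU cores and a few GPUs. Two distinctions place our problem in the literature:

\begin{itemize}
\item \textbf{Offline vs.\ Online.} An offline scheduler sees the entire graph. An online scheduler discovers a task only when its predecessors have completed, so it cannot tell whether the task is critical.
\item \textbf{Fixed Types vs.\ Free Allocation.} If each task can run on one type only, the scheduler just orders the tasks. Otherwise, it must also decide which tasks deserve the scarce processors.
\end{itemize}

We consider the online problem with free allocation, without preemption or restarts. For $m$ CPUs and $k\le m$ GPUs, Canon et al.~\cite{CMSV} proved a lower bound of $\sqrt{m/k}$ and an upper bound of $2\sqrt{m/k}+1$ on the competitive ratio. To our knowledge, this factor of two has remained open, and recent work~\cite{Chen26} still quotes these bounds.

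Our contributions are the following, where $\rho$ is a number that depends only on the platform (Definition~\ref{def.rho}):
\begin{itemize}
\item We give a $(\rho+1)$-competitive algorithm for any number of types. It gives processors of the same type \emph{different} admission thresholds, and sends each task to the admitting processor that would finish it first.
\item We prove that no deterministic online algorithm has a ratio below $\rho$. This holds even for forests, and even if the algorithm may postpone its decisions or leave processors idle.
\item We evaluate $\rho$. Table~\ref{tab.results} shows the outcome for two types. The previous lower bound is never asymptotically tight, and the previous upper bound is asymptotically tight only for $k=1$.
\end{itemize}

\begin{table}[h]
\centering
\caption{Coefficient of $\sqrt{m/k}$ in the best deterministic competitive ratio, as $m/k\to\infty$.}
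\label{tab.results}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Number of GPUs} & $k=1$ & $k=2$ & $k=4$ & $k=8$ & $k\to\infty$\\ \hline
This paper (tight) & $2$ & $\approx1.748$ & $\approx1.603$ & $\approx1.520$ & $\sqrt2$\\ \hline
Lower bound of \cite{CMSV} & $1$ & $1$ & $1$ & $1$ & $1$\\ \hline
Upper bound of \cite{CMSV} & $2$ & $2$ & $2$ & $2$ & $2$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec.related} reviews earlier work, and Section~\ref{sec.pb} defines the problem. Section~\ref{sec.alg} describes and analyzes the algorithm. Section~\ref{sec.low} proves the lower bound, and Section~\ref{sec.concl} lists the questions that remain.

\section{Related Works}
\label{sec.related}

We concentrate on proven guarantees for task graphs. The survey~\cite{Survey} also covers independent tasks and heuristics.

\paragraph{Offline Scheduling with Free Allocation.}
For two types, Kedad-Sidhoum et al.~\cite{KMT} obtained a $6$-approximation by rounding a linear program. After several improvements, Chen~\cite{Chen26} reached a ratio of $4.147$. The popular heuristic HEFT~\cite{HEFT} uses the earliest finish time rule, but has no constant ratio~\cite{ALMT}.

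\paragraph{Online Scheduling with Fixed Types.}
On $m$ identical processors, list scheduling is $(2-1/m)$-competitive~\cite{Graham}, and Epstein~\cite{Epstein} showed that this is optimal for deterministic algorithms. With $Q$ types and one allowed type per task, list scheduling has ratio at most $Q+1$~\cite{Jaffe}, which is essentially the best possible online~\cite{HLS}.

\paragraph{Online Scheduling with Free Allocation.}
Azar and Epstein~\cite{AE} proved lower bounds of $\Omega(\sqrt m)$ for $m$ related machines and of $m$ for restricted assignment. For CPUs and GPUs, Amaris et al.~\cite{ALMT} gave a $4\sqrt{m/k}$-competitive algorithm. The closest work to ours is that of Canon et al.~\cite{CMSV}. Their $(2\sqrt{m/k}+1)$-competitive algorithm compares the acceleration factor of each task with a single threshold, $\sqrt{m/k}$. Their lower bound releases batches of identical tasks, and also applies when restarts are allowed. They consider more than two types as well.

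\paragraph{Techniques.}
Efficiency thresholds on unrelated processors go back to Davis and Jaffe~\cite{DJ}, and our path argument is that of Graham~\cite{Graham}. Perotin and Sun~\cite{PS} compare each task of this path with its allocation in an optimal schedule, for moldable tasks, and divide their lower bounds into a local and a global step. We use both devices. Attaching new tasks to the task that finishes last is a standard adversary move (see, e.g., \cite{CMSV}). Our global step also uses multiplicative weights~\cite{AHK} and a priority rule modeled on the nearest-to-source policy of adversarial queueing~\cite{Gamarnik}. The new ingredients are the graded thresholds and the recursive adversary that matches them. All proofs are given in full.

\section{Problem Statement}
\label{sec.pb}

\subsection{Model and Objective}

The platform has $Q\ge2$ \textbf{\emph{types}} of processors, with $m_q\ge1$ identical processors of type $q$. We number the types so that $m_1$ is the smallest count, and write
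\[
k=m_1,\qquad m=m_2+\dots+m_Q\ge k .
\]
For $Q=2$, these are the numbers of GPUs and CPUs.

The tasks form a directed acyclic graph. Task $j$ takes time $t_{j,q}>0$ on a processor of type $q$. It runs on a single processor, and once started it cannot be interrupted or aborted. There are no communication costs.

A task becomes \textbf{\emph{available}} when all its predecessors have completed. The scheduler then learns of its existence and of its $Q$ execution times, but nothing about its successors. At any instant, completions and revelations take place before new tasks are started.

Let $T$ be the makespan of an online algorithm and $T^{\opt}$ that of an optimal offline schedule. The algorithm is \textbf{\emph{$c$-competitive}} if $T\le c\,T^{\opt}$ for every graph. We denote by $\rho^*$ the infimum of such $c$ over all deterministic online algorithms for the given platform.

\subsection{Lower Bound on Optimal Makespan}

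Fix an optimal schedule. Let $q(j)$ be the type on which it runs task $j$, and let $t_j^{\opt}=t_{j,q(j)}$. We combine the area and critical-path bounds by means of \textbf{\emph{prices}} $\pi=(\lambda,w_1,\dots,w_Q)$, where $\lambda\ge0$ is the price of a unit of path length and $w_q>0$ is the price of a unit of work on type $q$. Define
\[
W(\pi)=\lambda+\sum_{q}m_qw_q .
\]

\begin{lemma}\label{lem.opt}
For every path $\Pi$ of the graph, $\ \lambda\sum_{j\in\Pi}t_j^{\opt}+\sum_j w_{q(j)}t_j^{\opt}\le W(\pi)\,T^{\opt}$.
\end{lemma}
\begin{proof}
The path has length at most $T^{\opt}$, and type $q$ performs at most $m_qT^{\opt}$ units of work.
\end{proof}

\section{A New Online Algorithm}
\label{sec.alg}

\subsection{Algorithm Description}

Given prices $\pi$, define for each type $q$
\[
s_q=\min_{r\ne q}w_r,\qquad \gamma_q=(\lambda+w_q)\,s_q .
\]
Let $U_{q,0}=0$. For $n\ge1$, let $U_{q,n}$ be the unique positive solution of
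\begin{equation}\label{eq.rec}
U_{q,n}=U_{q,n-1}+\min\Big(w_q,\ \frac{\gamma_q}{U_{q,n}}\Big).
\end{equation}
Explicitly, $U_{q,n}$ is the smaller of $U_{q,n-1}+w_q$ and $\frac12\big(U_{q,n-1}+\sqrt{U_{q,n-1}^2+4\gamma_q}\big)$. It is thus continuous and non-decreasing in $w_q$ and $\gamma_q$. The $n$-th processor of type $q$ receives the \textbf{\emph{rate}}
\[
e_{q,n}=U_{q,n}-U_{q,n-1}=\min\big(w_q,\ \gamma_q/U_{q,n}\big).
\]

\begin{definition}\label{def.rho}
The prices $\pi$ are \textbf{feasible} if $U_{q,m_q}\ge1$ for every type $q$. We let $\rho$ be the minimum of $W(\pi)$ over all feasible prices.
\end{definition}

The minimum exists. Indeed, the prices $(0,1,\dots,1)$ are feasible, and feasibility forces $w_q\ge1/m_q$, so the feasible prices with $W(\pi)\le m+k$ form a non-empty compact set.

Algorithm~\ref{alg} uses fixed feasible prices. The \textbf{\emph{area cost}} of task $j$ is $a_j=\min_q w_qt_{j,q}$. Processor $(q,n)$ \textbf{\emph{admits}} $j$ if $e_{q,n}\,t_{j,q}\le a_j$. Since $e_{q,n}\le w_q$, all processors of a type that attains the minimum in $a_j$ admit $j$. Tasks that become available together are dispatched in any order.

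\begin{algorithm}[h]
\caption{Graded\_Earliest\_Finish\_Time$(\pi)$}\label{alg}
set $F_{q,n}\leftarrow0$ for every processor $(q,n)$\;
\ForEach{task $j$, at the time $R_j$ when it becomes available}{
among the processors that admit $j$, choose $(q,n)$ minimizing $\max(R_j,F_{q,n})+t_{j,q}$\;
schedule $j$ on $(q,n)$ at time $\max(R_j,F_{q,n})$\;
set $F_{q,n}$ to the completion time $C_j$ of $j$\;
}
\end{algorithm}

The thresholds are graded for the following reason. The more a task gains from a GPU, the more GPUs admit it. If it still ends up on a CPU, then all these GPUs are busy during most of its execution, and their work pays for part of the delay.

\subsection{Analysis Framework}

For a task $j$, let $c_j(t)$ be the total rate of the processors that, at time $t$, are running a task dispatched before $j$. We call the prices \textbf{\emph{uniform}} if, for each type $q$, we have $\lambda+w_q\ge1$ and all $m_q$ rates are equal.

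\begin{lemma}\label{lem.local}
If the prices are feasible, then for every task $j$ and every type $f$,
\[
I_j:=\int_{R_j}^{C_j}\big(1-c_j(t)\big)\,dt\ \le\ (\lambda+w_f+1)\,t_{j,f}.
\]
If they are also uniform, then $I_j\le(\lambda+w_f)\,t_{j,f}$.
\end{lemma}

\begin{proof}
Consider a processor $(q,n)$ that admits $j$, just before $j$ is dispatched. All tasks in its queue are available by time $R_j$, so it is never idle between $R_j$ and $F_{q,n}$. Moreover, $C_j\le\max(R_j,F_{q,n})+t_{j,q}$. Hence
\begin{equation}\label{eq.busy}
\text{processor $(q,n)$ runs tasks dispatched before $j$ throughout } [R_j,\ C_j-t_{j,q}).
\end{equation}

\textbf{Case 1}: all processors of type $f$ admit $j$. By \eqref{eq.busy}, $c_j(t)\ge U_{f,m_f}\ge1$ on $[R_j,C_j-t_{j,f})$. Thus $I_j\le t_{j,f}$, which implies both claims.

\textbf{Case 2}: some processor of type $f$ does not admit $j$. Let $n$ be the largest index of such a processor, and let $r$ be a type with $a_j=w_rt_{j,r}$. All processors of type $r$ admit $j$, so $r\ne f$ and $w_r\ge s_f$. From $a_j<e_{f,n}t_{j,f}$ and $e_{f,n}\le\gamma_f/U_{f,n}$ we get
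\begin{equation}\label{eq.slow}
U_{f,n}\,t_{j,r}\ \le\ U_{f,n}\,\frac{e_{f,n}\,t_{j,f}}{s_f}\ \le\ (\lambda+w_f)\,t_{j,f}.
\end{equation}
Applying \eqref{eq.busy} to type $r$ shows that the integrand is at most $0$ before time $C_j-t_{j,r}$. Applying it to the processors of type $f$ with index above $n$ shows that, before time $C_j-t_{j,f}$, the integrand is at most $1-(U_{f,m_f}-U_{f,n})\le U_{f,n}$. It never exceeds $1$. Therefore $I_j\le U_{f,n}t_{j,r}+t_{j,f}$, and \eqref{eq.slow} gives the first claim.

For uniform prices, we have $n=m_f$ and so $U_{f,n}\ge1$. Then $I_j\le t_{j,r}\le U_{f,n}t_{j,r}$, and \eqref{eq.slow} gives the second claim.
\end{proof}

\begin{theorem}\label{thm.upper}
With feasible prices $\pi$, Algorithm~\ref{alg} is $(W(\pi)+1)$-competitive. If the prices are also uniform, it is $W(\pi)$-competitive. In particular, $\rho^*\le\rho+1$.
\end{theorem}

\begin{proof}
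Start from a task that completes at time $T$, and repeatedly move to a predecessor that completes last. This yields a path $\Pi$ whose intervals $[R_j,C_j)$ partition $[0,T)$.

For $j\in\Pi$ and $t\in[R_j,C_j)$, no task counted in $c_j(t)$ belongs to $\Pi$: the earlier tasks of $\Pi$ have completed, and the later ones are dispatched after $j$. A task $i\notin\Pi$ that runs on processor $(q,n)$ contributes at most $e_{q,n}t_{i,q}\le a_i\le w_{q(i)}t_i^{\opt}$ to $\sum_{j\in\Pi}\int_{R_j}^{C_j}c_j(t)\,dt$. Using Lemma~\ref{lem.local} with $f=q(j)$, and then Lemma~\ref{lem.opt}, we obtain
\[
T\le\sum_{i\notin\Pi}w_{q(i)}t_i^{\opt}+\sum_{j\in\Pi}(\lambda+w_{q(j)}+1)\,t_j^{\opt}\le\big(W(\pi)+1\big)\,T^{\opt}.
\]
For uniform prices, both terms $+1$ disappear.
\end{proof}

\subsection{Competitive Ratios}

We now exhibit good prices. Let $z_0=0$ and $z_n=\varphi(z_{n-1})$, where $\varphi(x)=\frac12(x+\sqrt{x^2+4})$. Equivalently, $z_n=z_{n-1}+1/z_n$. Thus $z_1=1$, and $z_2$ is the golden ratio. Since $z_n^2-z_{n-1}^2=2-1/z_n^2\in[1,2)$, we have $z_n^2\ge n$, and summing the increments gives
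\begin{equation}\label{eq.z}
2n-1-\ln n\le z_n^2\le2n-1\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem.z}
Let $(U_n)$ satisfy \eqref{eq.rec} with parameters $w$ and $\gamma$. Then
\[
\gamma z_n^2-2\gamma^2/w^2\ \le\ U_n^2\ \le\ \gamma z_n^2 ,
\]
and $U_n=\sqrt\gamma\,z_n$ if $w\ge\sqrt\gamma$.
\end{lemma}

\begin{proof}
Dividing $U_n$ and $w$ by $\sqrt\gamma$, we may assume $\gamma=1$. Then $U_n=\min(U_{n-1}+w,\varphi(U_{n-1}))$, and $U_n\le z_n$ because $\varphi$ is increasing.

The indices $n\ge1$ with $w<1/U_n$ form an initial segment $1,\dots,h$, on which $U_n=nw$. Hence $h<1/w^2$. For $n>h$ we have $U_n=\varphi(U_{n-1})$, so $U_n^2\ge z_{n-h}^2\ge z_n^2-2h$. For $n\le h$, the bound $U_n^2\ge z_n^2-2h$ is trivial. Finally, $w\ge1$ gives $h=0$.
\end{proof}

\subsubsection{Any Number of Types}

\begin{lemma}\label{lem.general}
For every platform, $\rho\le 2\sqrt m/z_k+(3Q+1)(m/k)^{1/6}$.
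\end{lemma}

\begin{proof}
Let $\xi=(k/m)^{1/3}\le1$, $\kappa=\sqrt{8/\xi}$, $\gamma=(1+\xi)/z_k^2$ and $s=\sqrt{\gamma/m}$. Choose
\[
\lambda=\sqrt{\gamma m},\qquad w_q=\max(s,\ \kappa/m_q).
\]
For each $q$, we have $w_q\ge\kappa/m_q$ and $\gamma_q\ge\lambda s=\gamma\ge(1+\xi)/z_{m_q}^2$. Monotonicity, Lemma~\ref{lem.z} and $z_{m_q}^2\ge m_q$ yield
\[
U_{q,m_q}^2\ge1+\xi-\frac{2(1+\xi)^2}{\kappa^2}\ge1 ,
\]
so the prices are feasible. As $ks\le\sqrt{2k/m}\le\kappa$, we have $kw_1=\kappa$. For the other types, $m_qw_q\le m_qs+\kappa$. Therefore
\[
W(\pi)\le2\sqrt{\gamma m}+Q\kappa\le\frac{2\sqrt m}{z_k}+\xi\sqrt{m/k}+Q\kappa=\frac{2\sqrt m}{z_k}+(1+\sqrt8\,Q)(m/k)^{1/6}.\qedhere
\]
\end{proof}

\subsubsection{Two Types}

\begin{lemma}\label{lem.two}
Let $Q=2$.
\begin{itemize}
\item[(a)] If $m\ge2k-1$, then $\rho\le(2\sqrt m+k-1)/z_k$.
\item[(b)] There are feasible uniform prices with $W(\pi)=2\sqrt{m/k}+1-1/k$.
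\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq.z}, $\sqrt m\ge z_k$. Take $\lambda=(\sqrt m-1)/z_k$, $w_1=1/z_k$ and $w_2=1/(z_k\sqrt m)$, for which $W(\pi)$ has the stated value. Since $\gamma_1=1/z_k^2=w_1^2$, Lemma~\ref{lem.z} gives $U_{1,k}=1$. Also, $\gamma_2/w_2=(m-\sqrt m+1)/z_k\ge\sqrt m/z_k\ge1$. So each step of \eqref{eq.rec} for type $2$ either adds $w_2$ or ends above $1$. As $mw_2\ge1$, we get $U_{2,m}\ge1$.

(b) With $\tau=\sqrt{m/k}$, take $\lambda=\tau-1/k$, $w_1=1/k$ and $w_2=1/(\tau k)$. Then $\lambda+w_1=\tau\ge1$ and $\lambda+w_2=1+(\tau-1)(1-\frac1{\tau k})\ge1$. For both types, $\gamma_q\ge1/k=m_qw_q^2$, so all rates of type $q$ equal $w_q$. Finally, $kw_1=1$ and $mw_2=\tau\ge1$.
\end{proof}

\emph{Remarks.} The prices in (b) reproduce the single threshold $\sqrt{m/k}$ of~\cite{CMSV}. The gain in the leading coefficient for $k\ge2$ comes from using unequal rates.

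\section{Lower Bound for Any Deterministic Online Algorithm}
\label{sec.low}

\begin{theorem}\label{thm.lower}
On every platform, $\rho^*\ge\rho$. This holds even if every task has at most one predecessor.
\end{theorem}

\subsection{Analysis Overview}

The proof has two steps. In the first, we show that infeasible prices let the adversary build a small forest on which the algorithm spends at least as much time as the forest costs offline at these prices. In the second, we chain many such forests. The prices are varied so that the path length and the $Q$ areas stay balanced, and we construct a short offline schedule.

Throughout, we assume that the algorithm eventually runs every available task, since otherwise its ratio is infinite.

\begin{definition}
A \textbf{gadget} is a strategy of the adversary. It reveals some root tasks when it starts. Whenever one of its tasks completes, it may reveal children of that task, depending on the schedule so far. We require a bound on the number of tasks and a finite set of possible execution times, both independent of the algorithm.

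The gadget ends when all its tasks have completed, and it names as its \textbf{exit} a task that completes at that moment. Its \textbf{spine} is the path from a root to the exit.
\end{definition}

To \emph{attach} a gadget to a task is to start it when that task completes, with its roots as children of the task. A gadget can be \emph{scaled} by multiplying all its execution times by a positive constant.

\subsection{Step 1: Local Analysis}

Fix prices with $\lambda>0$ and a type $f$. Write $w=w_f$, $s=s_f$, $U_n=U_{f,n}$ and $\Lambda=\lambda+w$, so that $\gamma_f=\Lambda s$.

Each task in this subsection has some time $g$ on type $f$ and a common time $h$ on all other types. Its area cost is $a_j=\min(wg,sh)$, and we define its \textbf{\emph{surcharge}} as $\Lambda g-a_j\ge\lambda g>0$. For an execution of a gadget, let
\begin{itemize}
\item $D$ be its duration,
\item $A$ be the total area cost of all its tasks,
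\item $P$ be the total surcharge of the tasks on its spine.
\end{itemize}
The \textbf{\emph{offline allocation}} puts the spine on type $f$, and every other task on a type that attains its area cost. Under this allocation,
\begin{equation}\label{eq.cost}
A+P=\lambda\cdot(\text{length of the spine})+\sum_q w_q\cdot(\text{work on type }q).
\end{equation}

We say that a gadget is \textbf{\emph{$(n,\theta,u)$-hard}} if
\[
A+\theta P\le uD
\]
holds in every execution during which, at all times, at least $m_f-n$ processors of type $f$ are occupied by tasks outside the gadget. Scaling preserves this property.

\begin{lemma}\label{lem.gadget}
For every $0\le n\le m_f$ and every $u>U_n$, there is an $(n,1,u)$-hard gadget.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, take one task with $g=1$ and $h=\Lambda/u$. It cannot run on type $f$, so $uD\ge\Lambda=A+P$.

Let $n\ge1$. By \eqref{eq.rec}, $u>U_n$ implies $u>U_{n-1}+\min(w,\Lambda s/u)$. We can thus choose $u'>U_{n-1}$ and a large integer $K$ such that, with $\delta=\Lambda/K$,
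\begin{equation}\label{eq.choice}
y+u'+3\delta\le u,\qquad\text{where } y=\min\big(w,\ s(\Lambda+\delta)/u\big).
\end{equation}
Let $G'$ be an $(n-1,1,u')$-hard gadget. A \textbf{\emph{probe}} is a task with $g=1$ and $h=(\Lambda+\delta)/u$. Its area cost is $y$, and its surcharge is $\sigma=\Lambda-y$.

By a second induction, we build an $(n,\theta,u)$-hard gadget for $\theta=0,\frac1K,\dots,1$. For $\theta=0$, a single probe suffices, because $y\le u$ and $y\le\Lambda\le uh$. Now let $G$ be $(n,\theta,u)$-hard, and let $\theta'=\theta+1/K\le1$. Scale $G$ and $G'$ down so that $A+P\le\delta$ in all their executions.

\medskip\noindent\emph{Construction.} At time $0$, the new gadget reveals a probe $J$ and starts a copy of $G$. Whenever a copy of $G$ or $G'$ ends, say at time $t$, it applies the following rule:
\begin{itemize}
\item[(a)] if $J$ has not started before $t$, and the values $P$ of the copies so far sum to less than $\sigma$, attach a copy of $G$ to the exit of the copy that just ended;
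\item[(b)] if $J$ has started on type $f$ before $t$ and completes after $t$, attach a copy of $G'$ to that exit;
\item[(c)] otherwise, attach nothing.
\end{itemize}
The exit of the new gadget is $J$ if $J$ completes strictly after the last copy ends. Otherwise it is the exit of the last copy, and the spine is then the concatenation of the spines of all copies.

For every copy, $P$ and $D$ are bounded below by positive constants. Hence (a) and (b) apply a bounded number of times, and this strategy is a gadget.

\medskip\noindent\emph{Hardness.} Consider an execution in which at least $m_f-n$ processors of type $f$ are always occupied from outside. Let $S$ be the starting time of $J$. Call a copy \emph{early} if it ends at or before $S$, and let $A_e$ and $P_e$ be the sums of $A$ and $P$ over the early copies. These are consecutive copies of $G$, so
\begin{equation}\label{eq.early}
A_e+\theta P_e\le uS .
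\end{equation}
We use $\sigma/K\le\delta$ and distinguish three cases.

\textbf{Case 1}: $P_e\ge\sigma$. All copies are early, and the exit is $J$. By \eqref{eq.early},
\[
A+\theta'P=A_e+y+\theta'\sigma\le uS+y+\delta .
\]
Since $y+\delta\le u$ and $y+\delta\le uh$, this is at most $uD$ wherever $J$ runs.

\textbf{Case 2}: $P_e<\sigma$, and $J$ does not run on type $f$. Exactly one copy is not early, and it contributes at most $\delta$. If the exit is $J$, then $A+\theta'P\le A_e+\delta+y+\sigma$. Otherwise, $A+\theta'P\le A_e+\theta P_e+P_e/K+\delta+y$. Both bounds are at most
\[
uS+\delta+y+\sigma=u(S+h)\le uD .
\]

\textbf{Case 3}: $P_e<\sigma$, and $J$ runs on type $f$. Copies follow one another until one ends at or after $S+1$, so the exit is not $J$. The early copies contribute at most $uS+\delta$. The first non-early copy and the last copy contribute at most $2\delta$ together. All other copies are copies of $G'$ executed within $[S,S+1]$, while $J$ occupies one more processor of type $f$. By the hardness of $G'$, they contribute at most $u'$ in total. Adding the area cost of $J$ and using \eqref{eq.choice}, we get
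\[
A+\theta'P\le uS+3\delta+u'+y\le u(S+1)\le uD .
\]

The new gadget is thus $(n,\theta',u)$-hard, which completes both inductions.
\end{proof}

If the prices are infeasible, some type $f$ has $U_{f,m_f}<1$. Lemma~\ref{lem.gadget} with $n=m_f$ and $u=1$ then gives a gadget that satisfies $A+P\le D$ in \emph{every} execution.

\subsection{Step 2: Global Analysis}

Fix $\epsilon\in(0,1)$ and let $\beta=\rho/(1+2\epsilon)$. For a probability vector $p=(p_0,\dots,p_Q)$, let $\hat p_i$ be the smallest positive multiple of $\epsilon/(Q+1)$ that is at least $p_i$. Define prices $\pi(p)$ by
\[
\lambda=\beta\hat p_0,\qquad w_q=\beta\hat p_q/m_q .
\]
They satisfy $\lambda>0$ and $W(\pi(p))\le\beta(1+\epsilon)<\rho$, so they are infeasible.

Only finitely many price vectors arise in this way. For each of them, we fix a type $f$ and a gadget as in Step~1. We scale the gadget so that its total work under the offline allocation is always at most $1$. Let $N$ bound the number of tasks in all these gadgets.

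The \textbf{\emph{usage}} of an executed gadget is the vector $x=(x_0,\dots,x_Q)\in[0,1]^{Q+1}$, where $x_0$ is the length of its spine and $m_qx_q$ is its work on type $q$, both under the offline allocation. By \eqref{eq.cost}, the gadget for $\pi(p)$ satisfies
\begin{equation}\label{eq.dur}
D\ge A+P=\beta\langle\hat p,x\rangle\ge\beta\langle p,x\rangle .
\end{equation}

The instance is a sequence of gadgets, each attached to the exit of the previous one. Their spines form a single path, the \emph{main path}. Let $B=1+(Q+1)/\epsilon$, and let $L>B$ be a large constant. The gadgets are grouped as follows:
\begin{itemize}
\item A \textbf{\emph{block}} with vector $p$ repeats the gadget for $\pi(p)$ until some coordinate of the block's total usage exceeds $B-1$. Every coordinate is then at most $B$.
\item An \textbf{\emph{epoch}} is a sequence of blocks. If $X$ is the usage accumulated so far in the epoch, the next block uses $p_i$ proportional to $\exp(\epsilon X_i/B)$. The epoch ends as soon as some $X_i$ exceeds $L-B$. Every coordinate of $X$ is then at most $L$.
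\item The instance consists of $E$ epochs.
\end{itemize}
Blocks are finite, because $x_0$ is bounded below by a positive constant. Each block adds more than $B-1$ to $\sum_iX_i$, so an epoch has at most $(Q+1)L/(B-1)=\epsilon L$ blocks. As the algorithm is deterministic, this process defines one fixed forest.

\begin{lemma}\label{lem.online}
If $L$ is large enough in terms of $\epsilon$ and $Q$, then $T\ge(1-\epsilon)\beta LE$.
\end{lemma}

\begin{proof}
Within an epoch, consider $\Phi=\sum_i\exp(\epsilon X_i/B)$. A block with vector $p$ and usage $x\in[0,B]^{Q+1}$ multiplies $\Phi$ by
\[
\sum_ip_ie^{\epsilon x_i/B}\le1+\frac{e^\epsilon-1}{B}\langle p,x\rangle\le\exp\Big(\frac{e^\epsilon-1}{B}\langle p,x\rangle\Big).
\]
Initially $\Phi=Q+1$, and finally $\Phi\ge\exp(\epsilon(L-B)/B)$. Summing over the blocks of the epoch gives
\[
\sum\langle p,x\rangle\ge\frac{\epsilon(L-B)-B\ln(Q+1)}{e^\epsilon-1}.
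\]
Since $\epsilon/(e^\epsilon-1)>1-\epsilon$, this is at least $(1-\epsilon)L$ for large $L$. By \eqref{eq.dur}, each epoch lasts at least $(1-\epsilon)\beta L$.
\end{proof}

\begin{lemma}\label{lem.offline}
There is a constant $\Delta$, independent of $E$, such that $T^{\opt}\le(1+\epsilon)LE+\Delta$.
\end{lemma}

\begin{proof}
Let $L'=(1+\epsilon)L$. We use the offline allocation, under which every task has length at most $1$. The \emph{depth} of a task is the number of tasks outside the main path among itself and its ancestors. Depths are at most $N$.

A task of epoch $i$ is \emph{ready} once its parent, if any, has completed and the time is at least $(i-1)L'$. Whenever a processor is idle, it starts a ready task of its type with the smallest depth. We prove by induction on $d$ that there is a constant $\Delta_d$, independent of $E$, such that all tasks of epoch $i$ with depth at most $d$ complete by time $iL'+\Delta_d$.

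Depth $0$ is the main path, which has top priority. Within a block, all its tasks have the same type, so each one takes over the processor of its parent at once. The first one in a block waits at most $1$. The main path of an epoch therefore needs at most $L+\epsilon L=L'$ time, and induction on $i$ shows that $\Delta_0=0$ works.

Let $d\ge1$, and call a task \emph{shallow} if its depth is at most $d$. The parent of a shallow task has depth at most $d-1$. Hence a shallow task of epoch $i$ becomes ready during
\begin{equation}\label{eq.ready}
\big[(i-1)L',\ iL'+\Delta_{d-1}\big].
\end{equation}
Consider a shallow task $j$ of type $q$ that starts at time $S$. Let $S_0$ be the earliest time such that, at every moment of $[S_0,S)$, some shallow task of type $q$ is ready but not started. Then $S_0$ is at most the time when $j$ becomes ready, and all $m_q$ processors are busy during $[S_0,S)$.

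Tasks started before $S_0$ supply at most $m_q$ units of this work. A task of type $q$ started during $[S_0,S)$ is shallow by the priority rule, and it became ready during $[S_0,S)$ by the minimality of $S_0$. By \eqref{eq.ready}, such tasks come from at most $(S-S_0+\Delta_{d-1})/L'+2$ epochs. Each epoch has at most $m_qL$ work on type $q$. Thus
\[
S-S_0\le1+\frac{S-S_0+\Delta_{d-1}}{1+\epsilon}+2L ,
\]
which gives $S-S_0\le(1+1/\epsilon)(1+2L+\Delta_{d-1})$. We can therefore take
\[
\Delta_d=\Delta_{d-1}+(1+1/\epsilon)(1+2L+\Delta_{d-1})+1 ,
\]
and finally $\Delta=\Delta_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Letting $E\to\infty$ in Lemmas~\ref{lem.online} and~\ref{lem.offline}, the competitive ratio of the algorithm is at least
\[
\frac{1-\epsilon}{(1+\epsilon)(1+2\epsilon)}\,\rho .
\]
This holds for every $\epsilon\in(0,1)$, and the theorem follows.
\end{proof}

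\subsection{The Optimal Competitive Ratio}

We can now combine the two sides.

\begin{theorem}\label{thm.main}
On every platform, $\rho\le\rho^*\le\rho+1$, and
\[
\frac{2\sqrt m}{z_k}+1-\frac1k\ \le\ \rho^*\ \le\ \frac{2\sqrt m}{z_k}+(3Q+1)\Big(\frac mk\Big)^{1/6}+1 .
\]
For two types, $\rho^*\le(2\sqrt m+k-1)/z_k+1$ when $m\ge2k-1$, and $\rho^*=2\sqrt m$ when $k=1$.
\end{theorem}

\begin{proof}
The first statement is Theorems~\ref{thm.upper} and~\ref{thm.lower}. For feasible prices, Lemma~\ref{lem.z} gives $(\lambda+w_1)s_1\ge1/z_k^2$, and we also have $w_1\ge1/k$. By the inequality of arithmetic and geometric means,
\[
W(\pi)\ge(\lambda+w_1)+ms_1+(k-1)w_1\ge\frac{2\sqrt m}{z_k}+1-\frac1k .
\]
This proves the lower bound. The upper bounds follow from Theorem~\ref{thm.upper} with Lemmas~\ref{lem.general} and~\ref{lem.two}(a). For $Q=2$ and $k=1$, the uniform prices of Lemma~\ref{lem.two}(b) give the ratio $2\sqrt m$, which equals the lower bound.
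\end{proof}

\emph{Remarks.} For fixed $Q$ and $m/k\to\infty$, the coefficient of $\sqrt{m/k}$ is $2\sqrt k/z_k$. By \eqref{eq.z}, it always exceeds $\sqrt2$ and tends to $\sqrt2$. It is below $2$ for $k\ge2$, because then $z_k^2>k$. Table~\ref{tab.results} lists some of its values.

\section{Conclusion and Future Work}
\label{sec.concl}

We have determined, within an additive $1$ and for every heterogeneous platform, the best competitive ratio of deterministic online algorithms for task graphs. One recurrence governs both bounds. It sets the admission thresholds of the algorithm, and it tells the adversary which task to offer when a given number of processors remain free. For CPUs and GPUs, this closes the factor-two gap left in~\cite{CMSV}.

Some questions remain. For two types, we have removed the additive gap only in the case of one GPU. Our adversary also reacts to the decisions of the algorithm and relies on their being irrevocable. The optimal constants for randomized algorithms, and for algorithms that may restart tasks, are therefore still open.

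\end{document}
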